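\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tP}{\widetilde{\mathsf{P}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nop}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\nF}[1]{\lVert#1\rVert_{\mathrm{F}}}
\newcommand{\ind}{\mathbf{1}}
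\newcommand{\dd}{\,\mathrm{d}}

\title{Spectrahedron Sampling at a Rate Independent of the Matrix Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform sampling from a spectrahedron, the feasible set of a semidefinite program. For a spectrahedron in $n$ dimensions defined by $m\times m$ matrices, our sampler needs $\tO(n)$ iterations from a warm start and $\tO(\sqrt n\min\{n,m\})$ iterations from an interior point. Up to logarithmic factors, an iteration costs one evaluation of the Hessian of the log-determinant barrier, and the body is never rounded. The best earlier bound for a barrier-based walk was $\tO(nm)$ iterations from a warm start. We build on the polytope sampler of Gu, Shi, Tian and Yang \cite{GSTY26}, a Gibbs sampler whose auxiliary variable reveals the slacks up to multiplicative noise and then serves as a preconditioner. We show how to reveal a slack \emph{matrix} in this way at a cost governed by $n$ alone.
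\end{abstract}

\tableofcontents

\section{Introduction}

Drawing a uniform point from a high-dimensional convex body underlies volume estimation, constrained Bayesian inference, and several mechanisms in differential privacy. Algorithms with provable guarantees come in two families. The first sees the body only through a membership oracle. It must bring the body to near-isotropic position before it can move quickly, and this step takes $\widetilde\Theta(n^3)$ queries in dimension $n$ \cite{LPST26}.\footnote{Throughout, $\tO$ and $\widetilde\Theta$ hide polylogarithmic factors in the problem parameters.}

The second family reads the constraints and shapes each step with a barrier function, as an interior-point method does. It began with the Dikin walk on polytopes \cite{KN12}. Recently, Gu, Shi, Tian and Yang \cite{GSTY26} sampled a polytope with $m$ facets in $\tO(m)$ iterations, by replacing the walk with a primal-dual Gibbs sampler.

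This paper concerns the semidefinite counterpart of a polytope. A \emph{spectrahedron} is a set
\[
\X:=\{x\in\R^n: S(x)\succ0\},\qquad S(x):=B-\A(x),\qquad \A(x):=\sum_{i\in[n]}x_iA_i,
\]
where $B,A_1,\dots,A_n$ are symmetric $m\times m$ matrices. Examples include the set of correlation matrices and the set of quantum states consistent with given linear constraints; see \cite{CEFRT22} for applications of sampling them. We assume that $\X$ is nonempty and bounded, and write $\pi$ for its uniform distribution. Boundedness makes $\A$ injective, so $n\le m^2$. We ask the following.

\begin{center}
\textit{Can a spectrahedron be sampled in a number of iterations nearly linear in its dimension,\\ however large its matrices are?}
\end{center}

The natural unit of work is one evaluation of the Hessian of the barrier $\psi:=-\log\det S$. With $\omega$ the exponent of matrix multiplication, this takes time
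\[
\T:=nm^{\omega}+n^{\omega-1}m^2 .
\]
Table~\ref{tab:main} collects the earlier bounds. Narayanan \cite{Nar16} and Narayanan and Rakhlin \cite{NR17} extended the Dikin walk to general barriers. Kook and Vempala \cite{KV24} developed a barrier-based annealing scheme that covers truncated semidefinite cones. For general spectrahedra, the best bound we know is that of Gu, Kuang, Ma, Song and Zhang \cite{GKMSZ24}, who use $\tO(nm)$ iterations from a warm start. In the oracle family, $n$ membership queries cost $O(\T)$ when they can be batched. Even with perfect batching, rounding therefore costs about $n^2$ units of work.

\subsection{Our results}

We are given $x_0\in\X$ and radii with $\mathbb B_2(x_0,r)\subset\X\subset\mathbb B_2(x_0,R)$, and we set $\kappa:=R/r$. A distribution $\mu$ is \emph{$M$-warm} for $\pi$ if $\lVert \mathrm d\mu/\mathrm d\pi\rVert_{L^2(\pi)}\le M$. Our first result answers the question from a warm start.

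\begin{theorem}\label{thm:warm}
Let $\delta\in(0,\frac12)$ and $M\ge1$. Started from an $M$-warm point, Algorithm~\ref{alg:warm} with $t=0$ outputs a point whose law is within total variation distance $\delta$ of $\pi$. It uses $n\cdot\mathrm{polylog}(\frac{m\kappa M}{\delta})$ iterations, and runs in total time $(n^2m^\omega+n^\omega m^2)\cdot\mathrm{polylog}(\frac{m\kappa M}{\delta})$.
\end{theorem}

This removes the factor $m$ from the iteration count of \cite{GKMSZ24}. Our second result needs no warm start.

\begin{theorem}\label{thm:cold}
Let $\delta\in(0,\frac12)$. Algorithm~\ref{alg:cool} outputs a point whose law is within total variation distance $\delta$ of $\pi$. It uses $\sqrt n\min\{n,m\}\cdot\mathrm{polylog}(\frac{m\kappa}{\delta})$ iterations, each taking time $\T\cdot\mathrm{polylog}(\frac{m\kappa}{\delta})$.
\end{theorem}

Even if \cite{GKMSZ24} is given a warm start for free, this saves a factor $\max\{\sqrt n,m/\sqrt n\}\ge\sqrt m$ in iterations. The total running time is smaller as well. For the correlation matrices, and whenever $n=\Theta(m^2)$, the count is $\tO(n)$ from a cold start.

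\begin{remark}
Away from the regime $n=\widetilde\Theta(m^2)$, our cold-start bound is not linear, and it equals $n^{3/2}$ when $m\ge n$. We do not know whether this loss is necessary. We prove no lower bounds and have not optimized the logarithms.
\end{remark}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
\textbf{Result} & \textbf{Start} & \textbf{Iterations} & \textbf{Cost/iteration}\\
\midrule
Rounding with membership queries, \cite{LPST26} & cold & $n^3$ & $m^\omega+nm^2$\\
Dikin walk, \cite{NR17} & warm & $n^3m^2$ & $\T$\\
Robust Dikin walk, \cite{GKMSZ24} & warm & $nm$ & $m^\omega+n^{3\omega-5}m^2$\\
\midrule
Theorem~\ref{thm:warm} & warm & $n$ & $\T$\\
Theorem~\ref{thm:cold} & cold & $\sqrt n\min\{n,m\}$ & $\T$\\
\bottomrule
\end{tabular}
\caption{Uniform sampling from spectrahedra, up to polylogarithmic factors. The bound for \cite{NR17} is as reported in \cite{GKMSZ24}.}\label{tab:main}
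\end{table}

\subsection{Our techniques}

\textbf{Conditioning on noisy slacks.} Our starting point is the main idea of \cite{GSTY26}, which rests on \cite{LST21,GLLST23,GST26}. The log barrier of a polytope is a log-Laplace transform. This gives a Gibbs sampler whose \emph{forwards step} reports each slack up to Gamma noise, and whose \emph{backwards step} resamples the point given the report. The report supplies a preconditioner, under which the backwards step is easy \emph{on average} over reports. No Metropolis filter limits the outer step size, so the iteration count is set by isoperimetry.

The barrier $-\log\det S$ is also a log-Laplace transform, and the corresponding report is a Wishart matrix with $2\tau$ degrees of freedom. However, such a matrix is singular when $2\tau<m$, so it cannot approximate $S(x)^{-1}$. The iteration bound of the framework is $\tO(m\tau)$, and it is therefore at least $m^2$ regardless of $n$. We keep the architecture of \cite{GSTY26} and design a less informative report.

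\textbf{Matrix weights.} Suppose we knew a matrix $U\approx S(x)$. We would report $x+g$, with $g$ Gaussian and small enough that $Z:=U^{-1/2}\A(g)U^{-1/2}$ has small operator norm. By matrix concentration, it suffices to control $\E Z^2$. Section~\ref{sec:weights} finds a weight matrix $W$ of trace $\tO(n)$ such that the Gaussian with precision form $\tr(WZ^2)$ has $\E Z^2\preceq I$. The trace of $W$ is what later bounds the iteration count. These weights play the role that Lewis weights play for polytopes \cite{LS19}. We compute them by repeated doubling, in the spirit of \cite{Cla95}. The sets being doubled are spectral subspaces, which need not be nested, and we compensate with a threshold that rises in each round.

\textbf{A ladder of Gaussian reports.} If the covariance of $g$ depended on $x$, the backwards step would inherit a complicated likelihood. We therefore let it depend only on \emph{earlier reports}. We start from a crude bound $U_1\succeq S(x)$, report $x$ with noise adapted to $U_1$, and use that report to form a better bound $U_2$. After logarithmically many rungs, $U_J\approx S(x)$. The likelihood of the whole ladder is exactly Gaussian in $x$, so for the uniform target the backwards step is a Gaussian restricted to $\X$. This is a discrete form of stochastic localization with an adaptive control \cite{Eld13,CE22}. A similar shrinking scheme appears in private covariance estimation \cite{KLSU19}.

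\textbf{The backwards step.} As in \cite{GSTY26}, we analyze this step only on average. For most reports, the conditional law puts half of its mass well inside $\X$. Gaussian isoperimetry then shows that the boundary is almost invisible to it. The smoothing, the batched Metropolis walk, and the $L^2$ comparison with the ideal chain in Section~\ref{sec:back} are adapted from \cite{GSTY26}.

\textbf{Cooling.} To remove the warm start, we lower the coefficient $t$ of the barrier in the target, following \cite{KV24,GSTY26}. We need one isoperimetric inequality that captures both the Hilbert geometry of $\X$ \cite{Lov99} and the curvature of $t\psi$ \cite{GLLST23,KV24}. It is proved in Section~\ref{sec:iso}. A mixed inequality of this kind, with Euclidean curvature, appears in \cite{JC24}.

\section{Preliminaries}

Section~\ref{sec:notation} fixes notation and states the results we cite. Section~\ref{sec:barrier} introduces the target measures, and Section~\ref{sec:iso} proves their isoperimetry.

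\subsection{General notation}\label{sec:notation}

We work in the real RAM model with unit-cost Gaussian and uniform draws. We charge $O(k^\omega)$ for the spectral decomposition of a symmetric $k\times k$ matrix and do not track numerical precision. We write $\lVert z\rVert_H^2:=z^\top Hz$, and $\Phi$ is the standard normal distribution function.

\begin{fact}[Theorem 1.2, \cite{Tro12}]\label{fact:tropp}
Let $Z_i$ be symmetric $m\times m$ matrices with $\sum_iZ_i^2\preceq\sigma^2I$, and let $g_i$ be independent standard Gaussians. Then $\Pr[\nop{\sum_ig_iZ_i}\ge u]\le2m\exp(-u^2/2\sigma^2)$.
\end{fact}

\begin{fact}[Lemma 2.5, \cite{LS93}]\label{fact:loc}
Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^n$ with positive integrals. Then there are $a,a'\in\R^n$ and an affine $\alpha:[0,1]\to\R_{\ge0}$ such that $\int_0^1g_i((1-s)a+sa')\,\alpha(s)^{n-1}\dd s>0$ for $i=1,2$.
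\end{fact}

\begin{fact}[\cite{LS88}]\label{fact:cheeger}
Let $\sP$ be reversible for $\nu$. If $\int_A\sP(x,A^c)\dd\nu\ge h\,\nu(A)$ whenever $\nu(A)\le\frac12$, then $\sP$ has spectral gap at least $h^2/8$.
\end{fact}

\begin{fact}\label{fact:strong}
Let $\nu\propto e^{-v}$ on $\R^n$, with $Q\preceq\nabla^2v\preceq2Q$ for some $Q\succ0$.
\begin{enumerate}
\item \textup{\cite{BL96}} If $\nu(A)=\Phi(s)$, then the set of points within $\lVert\cdot\rVert_Q$-distance $a$ of $A$ has measure at least $\Phi(s+a)$.
\item \textup{(Theorem 1, \cite{ALPW24})} The Metropolis walk for $\nu$ with increments $\N(0,(2nQ)^{-1})$ has spectral gap $\Omega(1/n)$.
\end{enumerate}
\end{fact}

\subsection{The log-determinant barrier}\label{sec:barrier}

After a translation and a congruence, which cost $O(\T)$, we may assume $x_0=0$ and $B=I$. Then $\nop{\A(z)}\le1$ whenever $\lVert z\rVert_2\le r$. Hence, for all $x\in\X$,
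\begin{equation}\label{eq:kappa}
\nop{\A(x)}\le\kappa,\qquad S(x)\preceq2\kappa I .
\end{equation}
Our samplers use $\kappa$ only through \eqref{eq:kappa}. For $U\succ0$, define
\[
Z_U(z):=U^{-1/2}\A(z)U^{-1/2},
\]
and abbreviate $Z_x:=Z_{S(x)}$. Then $\nabla\psi(x)^\top z=\tr Z_x(z)$ and $z^\top\nabla^2\psi(x)z=\nF{Z_x(z)}^2$. Since $Z_{U'}=C^\top Z_UC$ for $C=U^{1/2}U'^{-1/2}$, we have, in both the operator and Frobenius norms,
\begin{equation}\label{eq:mono}
U\preceq cU'\quad\Longrightarrow\quad\lVert Z_{U'}(z)\rVert\le c\,\lVert Z_U(z)\rVert .
\end{equation}

We subtract from $\psi$ its linear part at the origin. For $t\ge0$, define on $\X$
\[
\varphi(x):=\psi(x)-\tr\A(x),\qquad \pi_t\propto e^{-t\varphi}\ind_\X .
\]
The function $\varphi$ is convex and nonnegative, $\varphi(0)=0$, and $\pi_0=\pi$. We also set
\[
d:=\min\{n,m\},\qquad b:=1+\lceil\log_2m\rceil,\qquad \theta_t:=1+\min\{n,d/t\},
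\]
with $\theta_0=1+n$. The quantity $\theta_t$ will be our relaxation time for $\pi_t$, up to logarithms.

\begin{lemma}\label{lem:layer}
For all $t\ge0$ and $\varepsilon\in(0,1)$, we have $\pi_t(\{x:S(x)\succeq\varepsilon I\})\ge1-n\varepsilon$.
\end{lemma}
\begin{proof}
The set contains $(1-\varepsilon)\X$, because $S((1-\varepsilon)x)=(1-\varepsilon)S(x)+\varepsilon I$. Since $\varphi((1-\varepsilon)x)\le\varphi(x)$, a change of variables gives $\pi_t((1-\varepsilon)\X)\ge(1-\varepsilon)^n$.
\end{proof}

\subsection{Isoperimetry}\label{sec:iso}

Fix $t\ge0$. We measure lengths at $x\in\X$ in the norm
\[
|z|_x:=\max\{\nop{Z_x(z)},\ \sqrt t\,\nF{Z_x(z)}\}.
\]
For $x,x'\in\X$ we have $S(x')\preceq(1+|x'-x|_x)S(x)$. By \eqref{eq:mono}, in both the operator and Frobenius norms,
\begin{equation}\label{eq:slow}
\lVert Z_{x'}(z)\rVert\ge\frac{\lVert Z_x(z)\rVert}{1+|x'-x|_x}.
\end{equation}
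We start in one dimension.

\begin{lemma}\label{lem:tail}
Let $x(s)=a+se$, with $e\neq0$, lie in $\X$ for all $s$ in an open interval. Let $p=e^{-v}$ be a probability density on this interval such that $v(s)-t\psi(x(s))$ is convex. Let $F$ be its distribution function, and let $N(s):=|e|_{x(s)}$. Then $\min\{F(s),1-F(s)\}\le2p(s)/N(s)$ for all $s$.
\end{lemma}
\begin{proof}
Fix $s$, write $N=N(s)$, and let $\sigma$ be a subgradient of the convex function $v$ at $s$. Call a side of $s$ \emph{downhill} if $\sigma(s'-s)\ge0$ on it. For a point $s'$, put $u:=N|s'-s|$. It suffices to find one side of $s$ with mass at most $2p(s)/N$.

Suppose first that $N=\sqrt t\,\nF{Z_{x(s)}(e)}$. By \eqref{eq:slow}, the second derivative of $t\psi(x(\cdot))$ at $s'$ is at least $N^2/(1+u)^2$. Integrating twice gives $v(s')\ge v(s)+u-\log(1+u)$ on a downhill side. That side has mass at most $\frac{p(s)}N\int_0^\infty(1+u)e^{-u}\dd u=2p(s)/N$.

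Now suppose that $N=\nop{Z_{x(s)}(e)}$. If $|\sigma|\ge N$, the downhill side has mass at most $p(s)/N$. Otherwise $p(s')\le p(s)e^u$ for all $s'$. The line leaves $\X$ at parameter distance $1/N$ on one side of $s$, so that side has mass at most $\frac{p(s)}N\int_0^1e^u\dd u\le2p(s)/N$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $\Delta\in(0,1]$, and let $A_1,A_2,A_3$ be a measurable partition of $\X$ such that $|x'-x|_x\ge\Delta$ for all $x\in A_1$ and $x'\in A_2$. Then $\pi_t(A_3)\ge\frac\Delta6\min\{\pi_t(A_1),\pi_t(A_2)\}$.
\end{proposition}
\begin{proof}
Approximate $A_1$ and $A_2$ from inside by compact sets, and pass to small neighborhoods. By continuity, it suffices to prove the inequality for open sets $O_1,O_2\subset\X$ with separation $\Delta/2$, and with $O_3:=\overline\X\setminus(O_1\cup O_2)$.

Suppose it fails. The density of $\pi_t$ extends continuously to $\overline\X$, so its products with $\frac\Delta6\ind_{O_i}-\ind_{O_3}$, for $i=1,2$, satisfy the hypotheses of Fact~\ref{fact:loc}. The resulting segment meets both $O_1$ and $O_2$, so it is nondegenerate. On its part inside $\X$, we obtain a probability measure $\nu$ with density $p\propto\alpha^{n-1}e^{-t\varphi}$ such that
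\begin{equation}\label{eq:needle}
\nu(O_3)<\tfrac\Delta6\min\{\nu(O_1),\nu(O_2)\}.
\end{equation}
Lemma~\ref{lem:tail} applies to $p$. Measure distance along the segment by $N(s)\dd s$. By \eqref{eq:slow}, the sets $O_1$ and $O_2$ are at distance at least $\log(1+\Delta/2)\ge\Delta/3$. Let $h:=\min\{1,\frac3\Delta\operatorname{dist}(\cdot,O_1)\}$. Then $h=0$ on $O_1$, $h=1$ on $O_2$, and $|h'|\le\frac{3N}\Delta\ind_{O_3}$ almost everywhere. With $s_0$ the median of $\nu$,
\[
\min\{\nu(O_1),\nu(O_2)\}\le\int|h-h(s_0)|\dd\nu\le\int|h'|\min\{F,1-F\}\dd s\le\frac6\Delta\,\nu(O_3).
\]
This contradicts \eqref{eq:needle}.
\end{proof}

\part{Spectrahedron Sampling from a Warm Start}

Throughout this part, $t\ge0$ is fixed. Theorem~\ref{thm:warm} is the case $t=0$, and Part~\ref{part:cold} uses $t>0$. We also fix an accuracy $\zeta\in(0,\frac14)$, to be chosen in Section~\ref{sec:proofwarm}, and set
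\begin{equation}\label{eq:params}
J:=1+\Big\lceil4\log\frac{2n\kappa}\zeta\Big\rceil,\qquad L:=800\log\frac{2mJ}\zeta .
\end{equation}

\section{Forwards Oracle via a Gaussian Ladder}

This section defines an ideal Gibbs sampler for $\pi_t$ and bounds its spectral gap. Section~\ref{sec:weights} constructs the noise for one rung, Section~\ref{sec:ladder} assembles the rungs, and Section~\ref{sec:gap} proves the gap.

\subsection{Matrix weights}\label{sec:weights}

Fix $U\succ0$ and write $Z=Z_U$. For an $m\times m$ matrix $W\succ0$, define an $n\times n$ matrix $H_W\succ0$ and an $m\times m$ matrix $V_W\succeq0$ by
\[
\lVert z\rVert_{H_W}^2:=\tr\big(WZ(z)^2\big),\qquad V_W:=\E_{g\sim\N(0,H_W^{-1})}\big[Z(g)^2\big].
\]
Three properties follow from the definitions.
\begin{itemize}
\item We have $\tr(WV_W)=\E\lVert g\rVert_{H_W}^2=n$.
\item We have $V_W=\sum_iZ(z_i)^2$ for every $H_W$-orthonormal basis $z_1,\dots,z_n$.
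\item If $W'\succeq W$, then $V_{W'}\preceq V_W$. Indeed, $g$ is then distributed as the sum of an $\N(0,H_{W'}^{-1})$ vector and an independent centered Gaussian.
\end{itemize}

\begin{algorithm}[ht]
\caption{$\mathsf{Metric}(U)$}\label{alg:metric}
\DontPrintSemicolon
$\ell\gets\lceil\log_2(dm/n)\rceil$, and $w_k\gets2^kn/m$ for $0\le k\le\ell$\;
$\Pi_0\gets I$, $W_0\gets w_0I$\;
\For{$k=1,\dots,\ell$}{
$\Pi_k\gets$ the projection onto the eigenspaces of $V_{W_{k-1}}$ with eigenvalue greater than $k$\;
$W_k\gets W_{k-1}+w_k\Pi_k$\;
}
\textbf{Return:} $H_W$ for $W=bW_\ell+tI$
\end{algorithm}

\begin{proposition}\label{prop:metric}
Algorithm~\ref{alg:metric} runs in time $O(b\T)$. Its output $H$ has the following properties.
\begin{enumerate}
\item For $g\sim\N(0,H^{-1})$, we have $\E[Z_U(g)^2]\preceq I$.
\item For all $z$, we have $\max\{\nop{Z_U(z)},\sqrt t\,\nF{Z_U(z)}\}\le\lVert z\rVert_H$.
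\item If $x\in\X$ and $S(x)\preceq U$, then $\lVert z\rVert_H^2\le4b^2\theta_t\,|z|_x^2$ for all $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $1\le dm/n\le m$, we have $0\le\ell\le b-1$ and $d\le w_\ell<2d$. Write $V_k:=V_{W_k}$ and $\Pi_k^\perp:=I-\Pi_k$. For $k\ge1$, the inequality $V_k\preceq V_{k-1}$ gives $\nop{\Pi_k^\perp V_k\Pi_k^\perp}\le k$. This also holds for $k=0$. The matrix $V_k^{1/2}\Pi_k^\perp V_k^{1/2}$ has the same operator norm, so
\begin{equation}\label{eq:split}
V_k\preceq kI+V_k^{1/2}\Pi_kV_k^{1/2}.
\end{equation}

We first bound the size of the weights. From $W_k\succeq w_k\Pi_k$ and $\tr(W_kV_k)=n$, we get $\tr(\Pi_kV_k)\le n/w_k$. On the range of $\Pi_{k+1}$, every eigenvalue of $V_k-kI$ exceeds $1$. Thus \eqref{eq:split} gives
\[
\rank\Pi_{k+1}\le\tr\big(\Pi_{k+1}(V_k-kI)\big)\le\tr(\Pi_kV_k)\le n/w_k .
\]
Each round therefore adds at most $2n$ to the trace, and
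\begin{equation}\label{eq:size}
\tr W_\ell\le2nb,\qquad\nop{W_\ell}\le2w_\ell\le4d .
\end{equation}

For the first item, let $v$ be a unit vector in the range of $\Pi_\ell$. The linear map $z\mapsto Z(z)v$ has rank at most $d$, and
\[
\lVert Z(z)v\rVert_2^2\le\tr(\Pi_\ell Z(z)^2)\le\lVert z\rVert_{H_{W_\ell}}^2/w_\ell .
\]
Hence $v^\top V_\ell v=\E\lVert Z(g)v\rVert_2^2\le d/w_\ell\le1$, where $g\sim\N(0,H_{W_\ell}^{-1})$. Now \eqref{eq:split} gives $V_\ell\preceq(\ell+1)I\preceq bI$, and so $V_W\preceq V_\ell/b\preceq I$.

For the second item, let $\lVert z\rVert_H=1$ and extend $z$ to an $H$-orthonormal basis. Then $Z(z)^2\preceq V_W\preceq I$. The Frobenius bound holds because $W\succeq tI$.

For the third item, \eqref{eq:size} gives
\[
\lVert z\rVert_H^2\le\min\big\{2nb^2\nop{Z(z)}^2,\ 4db\nF{Z(z)}^2\big\}+t\nF{Z(z)}^2,
\]
and \eqref{eq:mono} lets us replace $Z=Z_U$ by $Z_x$.

Finally, $H_W$ is the Gram matrix of the $n$ matrices $Z(e_i)W^{1/2}$, and $V_W=\sum_iZ(H_W^{-1/2}e_i)^2$. Each takes $O(n)$ products of $m\times m$ matrices and one product with dimensions $n,n,m^2$. This is $O(\T)$ time per round.
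\end{proof}

\subsection{The ladder}\label{sec:ladder}

\begin{algorithm}[ht]
\caption{$\mathsf{Forwards}(x)$}\label{alg:forwards}
\DontPrintSemicolon
$U_1\gets2\kappa I$\;
\For{$j=1,\dots,J$}{
$H_j\gets\mathsf{Metric}(U_j)$\;
$y_j\sim\N(x,(LH_j)^{-1})$\;
$U_{j+1}\gets S(y_j)+\frac12U_j$ if this matrix is positive definite, and $U_{j+1}\gets U_j$ otherwise\;
}
\textbf{Return:} $y=(y_1,\dots,y_J)$
\end{algorithm}

Let $q(\cdot\mid x)$ be the law of the output of Algorithm~\ref{alg:forwards}. The matrices $U_j$ and $H_j$ are functions of $y_1,\dots,y_{j-1}$ alone. Therefore, as a function of $x$, the density $q(y\mid x)$ is proportional to $\exp(-\frac L2\sum_j\lVert y_j-x\rVert_{H_j}^2)$. Under the joint law $\pi_t(x)q(y\mid x)$, the conditional law of $x$ given $y$ is
\begin{equation}\label{eq:post}
\pi^y(x)\propto\exp\Big(-\tfrac12\lVert x-c\rVert_Q^2-t\varphi(x)\Big)\ind_\X(x),\qquad Q:=L\sum_jH_j,\quad c:=Q^{-1}L\sum_jH_jy_j .
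\end{equation}
The \emph{ideal sampler} $\sP$ draws $y\sim q(\cdot\mid x)$ and then $x'\sim\pi^y$. As a two-block Gibbs sampler, it is reversible for $\pi_t$ and positive semidefinite on $L^2(\pi_t)$.

\begin{lemma}\label{lem:ladder}
Fix $x\in\X$. With probability at least $1-\zeta$ over $y\sim q(\cdot\mid x)$,
\[
S(x)\preceq U_j\ \text{ for all }j\in[J],\qquad\text{and}\qquad U_J\preceq4S(x)+\tfrac\zeta nI .
\]
\end{lemma}
\begin{proof}
Condition on $y_1,\dots,y_{j-1}$. By Proposition~\ref{prop:metric} and Fact~\ref{fact:tropp}, $\nop{Z_{U_j}(y_j-x)}\le\frac14$ except with probability $2me^{-L/32}\le\zeta/J$. Suppose that this holds for every $j$. Then $\pm(S(y_j)-S(x))\preceq\frac14U_j$, so $S(y_j)+\frac12U_j$ is positive definite and
\[
S(x)\preceq U_{j+1}\preceq S(x)+\tfrac34U_j .
\]
Also $S(x)\preceq U_1$, by \eqref{eq:kappa}. Iterating gives $U_J\preceq4S(x)+(\frac34)^{J-1}2\kappa I$, and $(\frac34)^{J-1}2\kappa\le\zeta/n$ by \eqref{eq:params}.
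\end{proof}

\subsection{Spectral gap of the ideal sampler}\label{sec:gap}

Every rung overestimates the slack matrix, so no rung can distinguish two points that are close in the local norm. This is all we need.

\begin{proposition}\label{prop:gap}
The ideal sampler $\sP$ has spectral gap $\Omega\big(1/(J^2b^2L\theta_t)\big)$.
\end{proposition}
\begin{proof}
Let $\Delta:=1/(4Jb\sqrt{L\theta_t})$, and let $x,x'\in\X$ satisfy $|x'-x|_x\le\Delta$. Run the ladders from $x$ and $x'$, and couple each rung optimally for as long as the reports agree. Suppose that they agree before rung $j$ and that $S(x)\preceq U_j$. The two laws of $y_j$ are then Gaussians with the same covariance. By Proposition~\ref{prop:metric}, their total variation distance is at most
\[
\tfrac12\sqrt L\,\lVert x'-x\rVert_{H_j}\le b\sqrt{L\theta_t}\,\Delta=\tfrac1{4J}.
\]
With Lemma~\ref{lem:ladder}, the reports differ with probability at most $\zeta+\frac14\le\frac12$. The backwards step depends only on the report, so $\TV(\sP(x,\cdot),\sP(x',\cdot))\le\frac12$.

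Now let $\pi_t(A)\le\frac12$, and define
\[
A_1:=\{x\in A:\sP(x,A^c)<\tfrac14\},\qquad A_2:=\{x\in A^c:\sP(x,A)<\tfrac14\},\qquad A_3:=\X\setminus(A_1\cup A_2).
\]
By reversibility, $\int_A\sP(x,A^c)\dd\pi_t\ge\frac18\pi_t(A_3)$. If $A_1$ or $A_2$ has measure less than $\frac12\pi_t(A)$, then $\pi_t(A_3)\ge\frac12\pi_t(A)$. Otherwise we apply Proposition~\ref{prop:iso}, since the previous paragraph shows that $A_1$ and $A_2$ are $\Delta$-separated. It gives $\pi_t(A_3)\ge\frac\Delta{12}\pi_t(A)$. In both cases Fact~\ref{fact:cheeger} applies with $h=\Delta/96$.
\end{proof}

\section{Backwards Oracle via Conditioning on the Report}\label{sec:back}

We now implement the draw from $\pi^y$. Section~\ref{sec:smooth} shows that for most reports, $\pi^y$ is close to a well-conditioned measure on all of $\R^n$. Section~\ref{sec:compare} compares the resulting chain with $\sP$, and Section~\ref{sec:proofwarm} proves Theorem~\ref{thm:warm}.

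\subsection{Smoothing}\label{sec:smooth}

Fix a report $y$, and write $U:=U_J$. Define two subsets of $\X$:
\[
\Omega_y:=\{x:S(x)\succeq\tfrac15U\},\qquad\Omega_y^+:=\{x:S(x)\succeq\tfrac1{10}U\}.
\]
Let $f:\R\to\R$ equal $-\log$ on $[\frac1{10},\infty)$, and equal the second-order Taylor polynomial of $-\log$ at $\frac1{10}$ to the left of that point. Then $0\le f''\le100$, and $f\le-\log$ on $(0,\infty)$. On $\R^n$, define
\begin{align*}
\bar\psi(x)&:=\tr f\big(U^{-1/2}S(x)U^{-1/2}\big)-\log\det U,\\
\bar\pi^y(x)&\propto\exp\Big(-\tfrac12\lVert x-c\rVert_Q^2-t\bar\psi(x)+t\tr\A(x)\Big).
\end{align*}
Then $\bar\psi\le\psi$ on $\X$, with equality on $\Omega_y^+$. When $t=0$, the measure $\bar\pi^y$ is simply $\N(c,Q^{-1})$.

In an eigenbasis of $X$, the second derivative of $\tr f(X)$ in direction $Z$ is $\sum_{i,j}\gamma_{ij}Z_{ij}^2$, where each $\gamma_{ij}\in[0,100]$ is a divided difference of $f'$ \cite[Chapter V]{Bha97}. Proposition~\ref{prop:metric} then gives
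\[
0\preceq t\nabla^2\bar\psi\preceq100H_J\preceq Q .
\]
Hence Fact~\ref{fact:strong} applies to $\bar\pi^y$ for every $y$.

\begin{lemma}\label{lem:good}
Let $x\sim\pi_t$ and $y\sim q(\cdot\mid x)$. With probability at least $1-4\zeta$, we have $\TV(\pi^y,\bar\pi^y)\le\zeta$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:layer} and~\ref{lem:ladder}, with probability at least $1-2\zeta$ we have both $S(x)\succeq\frac\zeta nI$ and $U\preceq4S(x)+\frac\zeta nI$. These imply $x\in\Omega_y$. Thus $\E[1-\pi^y(\Omega_y)]\le2\zeta$. By Markov's inequality, $\pi^y(\Omega_y)\ge\frac12$ with probability at least $1-4\zeta$. Fix such a $y$.

We have $\pi^y\propto\rho\,\bar\pi^y$ for a function $0\le\rho\le1$ that equals $1$ on $\Omega_y^+$. Consequently,
\begin{equation}\label{eq:compare}
\TV(\pi^y,\bar\pi^y)\le1-\bar\pi^y(\Omega_y^+),\qquad\frac12\le\pi^y(\Omega_y)\le\frac{\bar\pi^y(\Omega_y)}{\bar\pi^y(\Omega_y^+)} .
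\end{equation}
Let $a:=\sqrt L/10$. If $\lVert z\rVert_Q\le a$, then $\nop{Z_U(z)}\le\lVert z\rVert_{H_J}\le\frac1{10}$ by Proposition~\ref{prop:metric}. So $\Omega_y^+$ contains the $a$-neighborhood of $\Omega_y$. Write $\bar\pi^y(\Omega_y)=\Phi(s)$. Fact~\ref{fact:strong} gives $\bar\pi^y(\Omega_y^+)\ge\Phi(s+a)$.

Since $\Phi$ is log-concave, the ratio $\Phi(s)/\Phi(s+a)$ is nondecreasing in $s$. If $s\le-a/2$, this ratio would be at most $2\Phi(-a/2)\le e^{-L/800}\le\zeta<\frac12$, contradicting \eqref{eq:compare}. Hence $s>-a/2$, and $1-\bar\pi^y(\Omega_y^+)\le\Phi(-a/2)\le\zeta$.
\end{proof}

\subsection{Comparison with the ideal sampler}\label{sec:compare}

Let $\sM_y$ denote $\lceil Cn\log\frac1\zeta\rceil$ steps of the lazy version of the Metropolis walk for $\bar\pi^y$ in Fact~\ref{fact:strong}. We choose the universal constant $C$ so that $\Var_{\bar\pi^y}[\sM_yh]\le\zeta\Var_{\bar\pi^y}[h]$ for all bounded $h$.

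\begin{algorithm}[ht]
\caption{$\mathsf{WarmSampler}(x,t,N)$}\label{alg:warm}
\DontPrintSemicolon
\For{$i=1,\dots,N$}{
$y\gets\mathsf{Forwards}(x)$\;
$x'\sim\sM_y(x,\cdot)$\;
$x\gets x'$ if $x'\in\X$, and $x\gets0$ otherwise\;
}
\textbf{Return:} $x$
\end{algorithm}

Let $\tP$ be the kernel of one iteration of Algorithm~\ref{alg:warm}.

\begin{lemma}\label{lem:onestep}
If $\mu$ is $M$-warm for $\pi_t$, then $\TV(\mu\tP,\mu\sP)\le M\sqrt{7\zeta}$. One step of $\tP$ takes time $O((Jb+\log\frac1\zeta)\T)$.
\end{lemma}
\begin{proof}
Let $h:\X\to[0,1]$ be measurable, and extend it by the value $h(0)$ outside $\X$. By Jensen's inequality and the definition of $\pi^y$,
\[
\lVert\tP h-\sP h\rVert_{L^2(\pi_t)}^2\le\E_y\,\E_{x\sim\pi^y}\Big[\big((\sM_yh)(x)-\E_{\pi^y}h\big)^2\Big],
\]
where $y$ has the law in Lemma~\ref{lem:good}. The integrand lies in $[0,1]$. If $\TV(\pi^y,\bar\pi^y)\le\zeta$, we may replace $x\sim\pi^y$ by $x\sim\bar\pi^y$ at a cost of $\zeta$. Since $\sM_y$ preserves $\bar\pi^y$, the inner expectation is then at most
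\[
\zeta+\Var_{\bar\pi^y}[\sM_yh]+\big(\E_{\bar\pi^y}h-\E_{\pi^y}h\big)^2\le3\zeta .
\]
The other reports have probability at most $4\zeta$, so $\lVert\tP h-\sP h\rVert_{L^2(\pi_t)}^2\le7\zeta$. The Cauchy--Schwarz inequality gives the first claim.

The forwards step takes time $O(Jb\T)$. For the Metropolis walk, we draw the increments in batches of $n$ and apply $Z_U$ to a whole batch in time $O(\T)$. We maintain $U^{-1/2}S(x)U^{-1/2}$, $Q^{1/2}(x-c)$ and $\tr\A(x)$ additively. Each acceptance test then takes time $O(m^\omega)$, so a batch takes time $O(\T)$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:warm}}\label{sec:proofwarm}

Theorem~\ref{thm:warm} is the case $t=0$ of the following statement.

\begin{proposition}\label{prop:warm}
Let $t\ge0$, $M\ge1$ and $\delta\in(0,\frac12)$. There is a choice of $\zeta$ and of $N=\theta_t\cdot\mathrm{polylog}(\frac{m\kappa M}\delta)$ such that Algorithm~\ref{alg:warm} takes any law that is $M$-warm for $\pi_t$ to within total variation distance $\delta$ of $\pi_t$. Each iteration takes time $\T\cdot\mathrm{polylog}(\frac{m\kappa M}\delta)$.
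\end{proposition}
\begin{proof}
Let $\mu$ be the initial law, and take $N=\lceil C_1J^2b^2L\theta_t\log\frac M\delta\rceil$ for a large universal constant $C_1$. Since $\sP$ is positive semidefinite, Proposition~\ref{prop:gap} gives $\TV(\mu\sP^N,\pi_t)\le\delta/2$. Every $\mu\sP^i$ is $M$-warm, so Lemma~\ref{lem:onestep} gives
\[
\TV(\mu\tP^N,\mu\sP^N)\le\sum_{i=0}^{N-1}\TV(\mu\sP^i\tP,\mu\sP^i\sP)\le NM\sqrt{7\zeta}.
\]
Take $\zeta=(\delta/(2m\kappa M))^{C_0}$. We have $\theta_t\le1+m^2$, and the other factors of $N$ are polylogarithmic in $1/\zeta$. The last display is therefore at most $\delta/2$ for a large enough universal constant $C_0$.
\end{proof}

\part{Spectrahedron Sampling from a Cold Start}\label{part:cold}

\section{Cooling}

We reach $\pi$ along the path $(\pi_t)$, and use Proposition~\ref{prop:warm} at each stage. Section~\ref{sec:schedule} shows that each stage provides a warm start for the next. Section~\ref{sec:proofcold} adds up the costs.

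\subsection{The schedule}\label{sec:schedule}

When $m\le n$, we first move the origin close to the minimizer of $\psi$. This uses the standard preliminary stage of path following.

\begin{fact}[Section 3.2, \cite{NN94}]\label{fact:center}
Starting from $x_0$, one can compute in $O(\sqrt m\log(m\kappa))$ Newton steps a point $\hat x\in\X$ with $\lVert\nabla\psi(\hat x)\rVert_{\nabla^2\psi(\hat x)^{-1}}\le\frac1{4m}$.
\end{fact}

Repeat the normalization of Section~\ref{sec:barrier} with $\hat x$ as the origin. Then $|\tr\A(z)|\le\frac1{4m}\nF{\A(z)}$ for all $z$. For $x\in\X$, the eigenvalues of $\A(x)$ are less than $1$, so $\nF{\A(x)}\le2m+|\tr\A(x)|$. Together these give
\begin{equation}\label{eq:centered}
\nF{\A(x)}\le4m,\qquad|\tr\A(x)|\le1\qquad\text{for all }x\in\X .
\end{equation}
In particular, \eqref{eq:kappa} now holds with $\kappa=4m$. When $m>n$, we keep the original origin. Define
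\[
D_t:=\begin{cases}\min\{n,4mt\}&\text{if }m\le n,\\ n&\text{if }m>n.\end{cases}
\]

\begin{algorithm}[ht]
\caption{$\mathsf{Cooling}(\delta)$}\label{alg:cool}
\DontPrintSemicolon
\lIf{$m\le n$}{recenter using Fact~\ref{fact:center}, and set $\kappa\gets4m$}
$t\gets(30n)^3$\;
Draw $x\sim\N(0,(t\nabla^2\psi(0))^{-1})$ conditioned on $\nF{\A(x)}^2\le6n/t$\label{line:init}\;
$x\gets\mathsf{WarmSampler}$ for $\pi_t$, started at $x$\;
\While{$t>1/(m(n+\kappa))$}{
$t\gets t\big(1-\frac1{2\sqrt{1+D_t}}\big)$\;
$x\gets\mathsf{WarmSampler}$ for $\pi_t$, started at $x$\;
}
\textbf{Return:} $\mathsf{WarmSampler}$ for $\pi_0$, started at $x$
\end{algorithm}

The schedule is deterministic. If it has $K$ stages, we run each call with the parameters of Proposition~\ref{prop:warm} for $M=2$ and error $\delta/(2K)$. The next three lemmas justify this choice of $M$. Write $\mathcal Z(t):=\int_\X e^{-t\varphi}$.

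\begin{lemma}\label{lem:first}
For $t=(30n)^3$, the law in Line~\ref{line:init} is $2$-warm for $\pi_t$.
\end{lemma}
\begin{proof}
Let $E:=\{x:\nF{\A(x)}^2\le6n/t\}$. On $E$, the eigenvalues $u$ of $\A(x)$ satisfy $|u|\le\frac12$, so $E\subset\X$. The function $\varphi(x)$ is the sum of $-\log(1-u)-u$ over these eigenvalues, and each term is within $|u|^3$ of $u^2/2$. Thus, on $E$,
\begin{equation}\label{eq:taylor}
\Big|t\varphi(x)-\frac t2\nF{\A(x)}^2\Big|\le t\Big(\frac{6n}t\Big)^{3/2}\le0.1 .
\end{equation}
So $t\varphi\ge2.9n$ on the boundary of $E$, and by convexity also outside $E$. The inequality $\varphi(x/2)\le\varphi(x)/2$ gives $\E_{\pi_t}[e^{t\varphi/2}]=\mathcal Z(t/2)/\mathcal Z(t)\le2^n$. By Markov's inequality, $\pi_t(E^c)\le(2e^{-1.45})^n\le\frac12$. With \eqref{eq:taylor}, the initial law has density at most $2e^{0.2}<4$ with respect to $\pi_t$.
\end{proof}

\begin{lemma}\label{lem:step}
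Let $t>0$ and $t'=t-h$, where $h=t/(2\sqrt{1+D_t})$. Then $\pi_t$ is $2$-warm for $\pi_{t'}$.
\end{lemma}
\begin{proof}
We first show that $(\log\mathcal Z)''(s)\le D_s/s^2$ for all $s>0$. The function $s^n\mathcal Z(s)=\int_{s\X}e^{-s\varphi(u/s)}\dd u$ is log-concave by Pr\'ekopa's theorem, because $s\varphi(u/s)$ is jointly convex in $(s,u)$. This classical argument (see \cite{KalV06}) gives $(\log\mathcal Z)''(s)\le n/s^2$.

Now let $m\le n$. We must also show $(\log\mathcal Z)''(s)\le4m/s$. For $s\ge m$, this follows from the first bound and $n\le m^2$. For $s\le m$, we use $(\log\mathcal Z)''(s)=\Var_{\pi_s}[\varphi]$. The Brascamp--Lieb inequality \cite{BL76} gives
\[
\Var_{\pi_s}[\psi]\le\frac1s\,\E_{\pi_s}\lVert\nabla\psi\rVert_{(\nabla^2\psi)^{-1}}^2\le\frac ms,
\]
where the last step uses $(\tr Z)^2\le m\nF Z^2$. By \eqref{eq:centered}, $\Var_{\pi_s}[\varphi]\le2m/s+2\le4m/s$.

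Finally, $D_s/s^2$ is decreasing in $s$, $D_{t'}\le D_t$, and $t'\ge t/2$. Therefore
\[
\log\Big\lVert\frac{\mathrm d\pi_t}{\mathrm d\pi_{t'}}\Big\rVert_{L^2(\pi_{t'})}^2=\log\frac{\mathcal Z(t+h)\mathcal Z(t-h)}{\mathcal Z(t)^2}\le h^2\,\frac{4D_t}{t^2}\le1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:last}
If $t\le1/(m(n+\kappa))$, then $\pi_t$ is $2$-warm for $\pi$.
\end{lemma}
\begin{proof}
Let $\lambda(x)\le1$ be the least eigenvalue of $S(x)$. The function $\varphi(x)$ is the sum of $s-1-\log s$ over the eigenvalues $s$ of $S(x)$. By \eqref{eq:kappa}, it is at most $m(\kappa+\log\frac1{\lambda(x)})$. Lemma~\ref{lem:layer} gives $\E_\pi\log\frac1\lambda\le\int_0^\infty ne^{-u}\dd u=n$. Since $\varphi\ge0$, Jensen's inequality gives $\mathrm d\pi_t/\mathrm d\pi\le\exp(t\,\E_\pi\varphi)\le e<4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cold}}\label{sec:proofcold}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
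We begin with correctness. Line~\ref{line:init} is implemented by rejection, and each trial succeeds with probability at least $\frac56$ by Markov's inequality. We stop after $O(\log\frac1\delta)$ trials, which costs $\delta/2$ in total variation. By Lemmas~\ref{lem:first}, \ref{lem:step} and~\ref{lem:last}, each call would receive a $2$-warm start if the preceding step were exact. Markov kernels contract total variation, so the $K$ calls add at most $K\cdot\delta/(2K)$ to the error.

We now count iterations. The positive values of $t$ span $O(\log(m\kappa))$ intervals of the form $[s,2s]$. Each interval contains $O(\sqrt{1+D_s})$ stages, so $K=O(\sqrt n\log(m\kappa))$. By Proposition~\ref{prop:warm}, each of these stages takes $\tO(\theta_s)$ iterations. It remains to check that
\[
\sqrt{1+D_s}\;\theta_s=O(\sqrt n\,d)\qquad\text{for all }s>0 .
\]
If $m>n$, this holds because $D_s=n=d$ and $\theta_s\le1+n$. If $m\le n$, then $\min\{n,m/s\}\le\sqrt{nm/s}$, so
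\[
\sqrt{1+D_s}\;\theta_s\le\sqrt{1+n}+(1+2\sqrt{ms})\min\{n,m/s\}\le\sqrt{1+n}+n+2m\sqrt n .
\]
This is $O(m\sqrt n)$, because $n\le m^2$. The final call takes $\tO(n)$ iterations, and $n\le\sqrt n\,d$. Recentering occurs only when $m\le n$, and takes $\tO(\sqrt m)$ Newton steps of cost $O(\T)$ each. All of these are within the stated bound.
\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was written by an AI system and has not been refereed.

\begin{thebibliography}{GKMSZ24}
\small

\bibitem[ALPW24]{ALPW24} C.~Andrieu, A.~Lee, S.~Power, and A.~Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Annals of Applied Probability}, 2024.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BL76]{BL76} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{Journal of Functional Analysis}, 1976.

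\bibitem[BL96]{BL96} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Inventiones Mathematicae}, 1996.

\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem[CEFRT22]{CEFRT22} A.~Chalkis, I.~Z. Emiris, V.~Fisikopoulos, P.~Repouskos, and E.~Tsigaridas. Efficient sampling in spectrahedra and volume approximation. \emph{Linear Algebra and its Applications}, 2022.

\bibitem[Cla95]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 1995.

\bibitem[Eld13]{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geometric and Functional Analysis}, 2013.

\bibitem[GKMSZ24]{GKMSZ24} Y.~Gu, N.~L. Kuang, Y.-A. Ma, Z.~Song, and L.~Zhang. Log-concave sampling from a convex body with a barrier: a robust and unified Dikin walk. \emph{NeurIPS}, 2024.

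\bibitem[GLLST23]{GLLST23} S.~Gopi, Y.~T. Lee, D.~Liu, R.~Shen, and K.~Tian. Algorithmic aspects of the log-Laplace transform and a non-Euclidean proximal sampler. \emph{COLT}, 2023.

\bibitem[GST26]{GST26} A.~Gu, B.~Shi, and K.~Tian. Functional stochastic localization. arXiv:2602.03999, 2026.

\bibitem[GSTY26]{GSTY26} A.~Gu, B.~Shi, K.~Tian, and H.~Yang. Polytope sampling at the speed of isoperimetry. arXiv:2610.23775, 2026.

\bibitem[JC24]{JC24} M.~Jiang and Y.~Chen. Regularized Dikin walks for sampling truncated logconcave measures, mixed isoperimetry and beyond worst-case analysis. Preprint, 2024.

\bibitem[KalV06]{KalV06} A.~T. Kalai and S.~Vempala. Simulated annealing for convex optimization. \emph{Mathematics of Operations Research}, 2006.

\bibitem[KLSU19]{KLSU19} G.~Kamath, J.~Li, V.~Singhal, and J.~Ullman. Privately learning high-dimensional distributions. \emph{COLT}, 2019.

\bibitem[KN12]{KN12} R.~Kannan and H.~Narayanan. Random walks on polytopes and an affine interior point method for linear programming. \emph{Mathematics of Operations Research}, 2012.

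\bibitem[KV24]{KV24} Y.~Kook and S.~S. Vempala. Gaussian cooling and Dikin walks: the interior-point method for logconcave sampling. \emph{COLT}, 2024.

\bibitem[Lov99]{Lov99} L.~Lov\'asz. Hit-and-run mixes fast. \emph{Mathematical Programming}, 1999.

\bibitem[LPST26]{LPST26} Y.~P. Liu, R.~Peng, A.~Stepin, and C.~Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706, 2026.

\bibitem[LS88]{LS88} G.~F. Lawler and A.~D. Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Transactions of the AMS}, 1988.

\bibitem[LS93]{LS93} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures \& Algorithms}, 1993.

\bibitem[LS19]{LS19} Y.~T. Lee and A.~Sidford. Solving linear programs with $\sqrt{\mathrm{rank}}$ linear system solves. arXiv:1910.08033, 2019.

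\bibitem[LST21]{LST21} Y.~T. Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.

\bibitem[Nar16]{Nar16} H.~Narayanan. Randomized interior point methods for sampling and optimization. \emph{Annals of Applied Probability}, 2016.

\bibitem[NN94]{NN94} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

\bibitem[NR17]{NR17} H.~Narayanan and A.~Rakhlin. Efficient sampling from time-varying log-concave distributions. \emph{Journal of Machine Learning Research}, 2017.

\bibitem[Tro12]{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 2012.

\end{thebibliography}
\end{document}
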